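\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\hog}{\mathcal{H}}
\newcommand{\Wloc}{W^{c}_{\rm loc}(0)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[A length--area proof of the existence of hedgehogs]{A length--area proof of the existence of hedgehogs for neutral dissipative germs of $(\mathbb{C}^{2},0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Firsova, Lyubich, Radu and Tanase that a semi-neutral fixed point of a holomorphic germ of $(\C^{2},0)$ lies in a hedgehog. The proof combines a classical construction of Birkhoff with one length--area estimate and the Schwarz Lemma. It uses neither parabolic dynamics nor P\'erez-Marco's one-dimensional theorem, which it also proves.
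\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a holomorphic germ $f(z)=\lambda z+\bigO(z^{2})$ with $|\lambda|=1$. If $f$ is linearizable, then the origin lies in invariant disks. By the work of Brjuno \cite{Brj} and Yoccoz \cite{Y}, linearizability is guaranteed only under an arithmetic condition on $\lambda$. A construction of Birkhoff \cite{Bi} needs no such condition: it gives a continuum which joins $0$ to the boundary of a prescribed neighborhood and is invariant in one direction of time. P\'erez-Marco \cite{PM} proved that there is such a continuum which is invariant in both directions, the hedgehog. Firsova, Lyubich, Radu and Tanase \cite{FLRT} extended his result to dissipative germs in two variables.

In this paper we deduce their theorem directly from Birkhoff's construction. We begin by recalling the setting.

Let $f$ be a germ of holomorphic diffeomorphisms of $(\C^{2},0)$. The origin is {\it semi-indifferent}, or {\it semi-neutral}, when $Df_{0}$ has eigenvalues $\lambda$ and $\mu$ with $|\mu|<|\lambda|=1$. Write $E^{c}$ and $E^{s}$ for the eigenspaces of $\lambda$ and $\mu$. Extend them to a continuous splitting $E^{c}_{x}\oplus E^{s}_{x}$, which need not be invariant, over a neighborhood $B'$ of $0$. The {\it horizontal} and {\it vertical cones} $\mathcal{C}^{h}_{x}$ and $\mathcal{C}^{v}_{x}$ are the closed cones of a fixed aperture about $E^{c}_{x}$ and $E^{s}_{x}$. One calls $f$ {\it partially hyperbolic} on $B'$ if the cones, a Riemannian metric, and constants $|\mu|<\overline{\mu}<\underline{\lambda}<1$ can be chosen so that on $B'$
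\begin{equation}\label{eq:inv}
Df_x(\mathcal{C}_x^{h})\subset {\rm Int}\,\mathcal{C}_{f(x)}^{h}\cup\{0\},\qquad
Df^{-1}_{f(x)}(\mathcal{C}_{f(x)}^{v})\subset {\rm Int}\,\mathcal{C}_{x}^{v}\cup\{0\},
\end{equation}
\begin{equation}\label{eq:rates}
\underline{\lambda}\|v\|\leq \|Df_x v\|\leq \underline{\lambda}^{-1}\|v\|\ \ \mbox{on}\ \mathcal{C}_x^{h},\qquad
\|Df_x v\|\leq \overline{\mu}\|v\|\ \ \mbox{on}\ \mathcal{C}_{x}^{v}.
\end{equation}
As in \cite{FLRT}, $B'$ is also the neighborhood relative to which the local center manifolds $\Wloc$ are constructed. Section \ref{sec:center} spells out what this means.

\begin{thmx}[\cite{FLRT}]\label{thm:main}
Suppose that $0$ is a semi-indifferent fixed point of a germ $f$ of holomorphic diffeomorphisms of $(\C^{2},0)$. Let $B$ be an open ball centered at $0$, and let $f$ be partially hyperbolic on a neighborhood $B'$ of $\overline{B}$. Then $\overline{B}$ contains a set $\hog$ with the following properties:
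\begin{itemize}
\item[a)] $\hog\Subset\Wloc$ for every local center manifold $\Wloc$ constructed relative to $B'$.
\item[b)] $\hog$ is a full, completely invariant continuum.
\item[c)] $\hog$ contains $0$ and meets $\partial B$.
\item[d)] Each $x\in\hog$ has a local strong stable manifold $W^{ss}_{\rm loc}(x)$, and vertical-like holomorphic disks laminate the strong stable set of $\hog$.
\end{itemize}
\end{thmx}

Here a {\it continuum} is a compact connected set, {\it completely invariant} means that $f(\hog)=\hog$, and {\it full} means that $\Wloc\setminus\hog$ is connected. A curve is {\it vertical-like} if it is everywhere tangent to the vertical cones. The set $W^{ss}_{\rm loc}(x)$ consists of the points $y$ whose forward orbit lies in $B$ and satisfies
\begin{equation}\label{eq:ss}
\dist(f^{n}(y),f^{n}(x))/\overline{\mu}^{\,n}\rightarrow 0.
\end{equation}

The proof in \cite{FLRT}, like that in \cite{PM}, approximates $f$ by germs whose neutral eigenvalue is a root of unity and takes a limit of invariant petals. It needs a semi-parabolic normal form, the Ueda--Hakim theory of petals, a perturbation removing unwanted periodic points, and Brouwer's Plane Translation Theorem on a covering surface. A second route, in a small neighborhood of $0$, comes from the work of Lyubich, Radu and Tanase \cite{LRT}. They conjugate $f$ on the center manifold quasiconformally to a holomorphic germ of one variable, to which \cite{PM} then applies.

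We use none of these results, and we treat all $\lambda$ on the unit circle alike. We take Birkhoff's backward invariant continuum $\Gamma$ and set $\hog=\bigcap_{n\geq0} f^{-n}(\Gamma)$. The difficulty is to see that this intersection still meets $\partial B$. Points of $\Gamma\setminus\hog$ are not recurrent, and a length--area estimate shows that a non-recurrent orbit which keeps away from $\partial B$ carries a whole disk with it (Lemma \ref{lemma:area}). If $\hog$ missed $\partial B$, then $\Gamma$ would therefore be a neighborhood of $\hog$ in the center manifold, and this contradicts the Schwarz Lemma. From dynamics we quote only the center manifold and strong stable manifold theorems, which \cite{FLRT} quotes as well.

Several of the ingredients are known. Lemma \ref{lemma:cones} is a soft version of the estimates in \cite[Section 3]{LRT}, where its part b) is proved. Lemma \ref{lemma:Birkhoff} is Birkhoff's argument; the device of multiplying the map by a scalar appears in the Small Orbits Theorem of Lyubich \cite{L}. The choice of a short circle in Lemma \ref{lemma:area} is that of Wolff's lemma (see \cite[Chapter 2]{Po}). Summing over disjoint images goes back to Denjoy \cite{D}, and a Denjoy theory for uniformly quasiconformal surface maps was developed by Norton and Sullivan \cite{NS}. To our knowledge, what is new is the use of Lemma \ref{lemma:area} to pass from one-sided to two-sided invariance.

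\section{Center manifolds and distortion}\label{sec:center}

We recall the standard construction of a center manifold relative to $B'$, in the form used in \cite[Sections 2 and 4]{FLRT}; see also \cite{HPS}, \cite{S} and \cite[Section 3]{LRT}. A cut-off extends $f|_{B'}$ to a $C^{1}$ diffeomorphism of $\C^{2}$, which we still denote by $f$. The graph transform gives a $C^{1}$ graph $W$ over $E^{c}$, tangent to $E^{c}$ at $0$, with $f(W)=W$. Its local part $\Wloc=W\cap B'$ is an open topological disk which is tangent to the horizontal cones. It has the {\it weak uniqueness} property: it contains every point whose backward orbit stays in $B'$.

This construction is available for all sufficiently small balls $B'$. For a given $B'$ it belongs to the setting of Theorem \ref{thm:main}, whose parts a) and b) refer to it. We make no other assumption on the size of $B'$.

Fix any such $W$ and put $g=f^{-1}$. The {\it distortion} of a linear isomorphism between Euclidean planes is the ratio of its larger singular value to its smaller one.

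\begin{lemma}\label{lemma:cones}
Let $X\subset\Wloc$ be compact.
\begin{itemize}
\item[a)] The distortion of $Df^{n}_{x}|_{T_{x}W}$ is bounded uniformly over all orbit segments $x,f(x),\ldots,f^{n}(x)$ contained in $X$.
\item[b)] If $g^{n}(y)\in X$ for all $n\geq0$, then $T_{y}W$ is a complex line.
\end{itemize}
\end{lemma}

\begin{proof}
Take orbit segments $x_{k},\ldots,f^{n_{k}}(x_{k})$ in $X$ with $n_{k}\rightarrow\infty$, and set
\[
A_{k}=Df^{n_{k}}_{x_{k}}\big/\|Df^{n_{k}}_{x_{k}}\|,\qquad L_{k}=A_{k}^{-1}\big(E^{s}_{f^{n_{k}}(x_{k})}\big).
\]
Here we use the Euclidean norm, which on $X$ is comparable to the metric in \eqref{eq:rates}. Along a subsequence $x_{k}\rightarrow x$, $A_{k}\rightarrow A$ and $L_{k}\rightarrow L$. By \eqref{eq:inv}, the plane $L_{k}$ and its first $n_{k}$ images lie in the vertical cones. Hence $L\subset\mathcal{C}^{v}_{x}$, and \eqref{eq:rates} gives $\|A_{k}|_{L_{k}}\|=\bigO\big((\overline{\mu}/\underline{\lambda})^{n_{k}}\big)$.

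Thus $A$ is a non-zero complex linear map which vanishes on $L$. Its kernel is therefore $L$ and its image is a complex line. The two cones at $x$ meet only at $0$, by \eqref{eq:rates}, so $A$ maps $T_{x}W$ isomorphically onto this line.

In particular the distortion of $A_{k}|_{T_{x_{k}}W}$ cannot tend to infinity. Segments of bounded length have bounded distortion by compactness, so a) follows. For b), take $x_{k}=g^{k}(y)$ and $n_{k}=k$. Then $A_{k}(T_{x_{k}}W)=T_{y}W$ for all $k$, so $T_{y}W$ is the complex line $A(T_{x}W)$.
\end{proof}

By the Cauchy--Riemann equations, an open subset of $W$ on which b) applies is a complex curve in $\C^{2}$.

We identify $W$ with $\R^{2}$ by projecting to $E^{c}$, and let $U=W\cap B$. On the compact set $W\cap\overline{B}$ this changes distortions by a bounded factor. A linear map and its inverse have the same distortion, so by a) there is a constant $K$ such that the planar diffeomorphism $g|_{W}$ satisfies
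\begin{equation}\label{eq:qc}
\|Dg^{n}_{z}\|^{2}\leq K\,|\det Dg^{n}_{z}|\qquad\mbox{whenever}\ z,g(z),\ldots,g^{n}(z)\in U.
\end{equation}

\section{The Birkhoff continuum and non-recurrent orbits}\label{sec:tools}

Let $\Gamma$ be the connected component containing $0$ of the compact set
\[
\Lambda=\{x : g^{n}(x)\in\overline{B}\ \mbox{for all}\ n\geq0\}.
\]
Both sets depend only on $f|_{\overline{B}}$. By weak uniqueness, they lie in every local center manifold. Since $g(\Lambda)\subset\Lambda$ and $g(0)=0$, we have $g(\Gamma)\subset\Gamma$.

\begin{lemma}\label{lemma:Birkhoff}
The continuum $\Gamma$ meets $\partial B$.
\end{lemma}

\begin{proof}
Let $Q_{r}$ be the closed ball of radius $r$ about $0$. For $k\geq1$, put $f_{k}=(1+1/k)f$ and choose $R>0$ so that $f_{k}^{j}(Q_{R})\subset B$ for $0\leq j\leq k$. The derivative of $f_{k}$ at $0$ has an eigenvalue of modulus greater than $1$. By the Cauchy estimates, the iterates of $Q_{R}$ cannot all stay in $B$.

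Let $n>k$ be the first time when $f_{k}^{n}(Q_{R})\not\subset B$, and let $r\leq R$ be the least radius for which $f_{k}^{n}(Q_{r})\not\subset B$. The continuum $\Gamma_{k}=f_{k}^{n}(Q_{r})$ contains $0$ and meets $\partial B$, and $f_{k}^{-j}(\Gamma_{k})\subset\overline{B}$ for $0\leq j\leq k$. Since $f_{k}^{-1}\rightarrow g$ locally uniformly, a Hausdorff limit of a subsequence of $(\Gamma_{k})$ is a continuum in $\Lambda$ which joins $0$ to $\partial B$.
\end{proof}

The next lemma is the main step. It is a statement about the real plane.

\begin{lemma}[\textbf{Stability of non-recurrent orbits}]\label{lemma:area}
Let $g$ be a $C^{1}$ diffeomorphism of $\R^{2}$ which satisfies \eqref{eq:qc} on a bounded open set $U$. Suppose that the orbit $(g^{n}(x))_{n\geq0}$ lies in a compact subset of $U$ and that $\inf_{n\geq1}|g^{n}(x)-x|>0$. Then there is a disk $\Delta$ centered at $x$ such that $g^{n}(\Delta)\subset U$ for all $n\geq0$.
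\end{lemma}

\begin{proof}
Write $x_{n}=g^{n}(x)$. Choose $\epsilon>0$ so that $|x_{n}-x|\geq2\epsilon$ for $n\geq1$ and the $\epsilon$-neighborhood of the orbit lies in $U$. Choose $0<\delta<\epsilon$ so that $|g(z)-g(w)|<\epsilon$ whenever $z,w\in U$ and $|z-w|<\delta$. Consider the open sets
\[
U_{n}=\{z : |g^{j}(z)-x_{j}|<\epsilon\ \ \mbox{for}\ 0\leq j\leq n\},\qquad n\geq0.
\]

The images $g^{n}(U_{n})\subset U$ are pairwise disjoint. Indeed, suppose that $g^{n}(z)=g^{m}(w)$ with $z\in U_{n}$, $w\in U_{m}$ and $n>m$. Then $w=g^{n-m}(z)$ is at distance less than $\epsilon$ from both $x$ and $x_{n-m}$, contrary to the choice of $\epsilon$.

For $z\in U_{0}$, let $\rho(z)$ be the supremum of $\|Dg^{n}_{z}\|$ over all $n$ such that $z\in U_{n}$. By \eqref{eq:qc},
\[
\int_{U_{0}}\rho^{2}\leq\sum_{n\geq0}\int_{U_{n}}\|Dg^{n}\|^{2}\leq K\sum_{n\geq0}\area\big(g^{n}(U_{n})\big)\leq K\area(U)<\infty.
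\]
Consequently some closed disk $\Delta$ centered at $x$, of radius less than $\delta$, satisfies
\begin{equation}\label{eq:short}
\int_{\partial\Delta}\rho\,ds<\delta.
\end{equation}
For otherwise the Cauchy--Schwarz inequality on each circle would give $\int_{U_{0}}\rho^{2}\geq\int_{0}^{\delta}\frac{\delta^{2}}{2\pi r}\,dr=\infty$.

We show by induction that $\Delta\subset U_{n}$ for all $n$, which proves the lemma. This is clear for $n=0$. If $\Delta\subset U_{n}$, then the curve $g^{n}(\partial\Delta)$ has length less than $\delta$, by \eqref{eq:short}. A compact planar set has the same diameter as its boundary, so every point of $g^{n}(\Delta)$ is at distance less than $\delta$ from $x_{n}$. By the choice of $\delta$, we get $\Delta\subset U_{n+1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Define
\[
\hog=\bigcap_{n\geq0}g^{n}(\Gamma).
\]
This is a decreasing intersection of continua containing $0$, so it is a continuum containing $0$, and $g(\hog)=\hog$. It does not depend on the choice of $W$, and $\hog\subset\Gamma\subset\overline{B}\cap\Wloc$. It is maximal in the following sense:
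\begin{equation}\label{eq:max}
\mbox{if $S$ is connected, $0\in S\subset\overline{B}$ and $g(S)=S$, then $S\subset\hog$.}
\end{equation}
Indeed, such a set lies in $\Gamma$, hence in every $g^{n}(\Gamma)$.

\begin{prop}\label{prop:full}
If $V$ is a connected open neighborhood of $\hog$ in $W$, then $V\setminus\hog$ is connected.
\end{prop}

\begin{proof}
Let $O$ be the union of the bounded components of $W\setminus\hog$. Then $S=\hog\cup O$ is a continuum, and $g(S)=S$ because $g$ is a homeomorphism of $W$. Since $\Wloc$ is simply connected, it contains $S$. By Lemma \ref{lemma:cones} b) with $X=S$, the set $O$, if non-empty, is a complex curve. Its boundary in $W$ lies in $\hog\subset\overline{B}$, so the maximum principle for the subharmonic function $\|z\|^{2}$ gives $O\subset\overline{B}$. Now \eqref{eq:max} shows that $O$ is empty, that is, $W\setminus\hog$ is connected.

The plane $W$ is thus the union of the connected open sets $V$ and $W\setminus\hog$. Since $H_{1}(W)=0$, their intersection is connected, by the Mayer--Vietoris sequence.
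\end{proof}

\begin{prop}\label{prop:boundary}
The continuum $\hog$ meets $\partial B$.
\end{prop}

\begin{proof}
Suppose that $\hog\subset B$. By compactness, $g^{m}(\Gamma)\subset U=W\cap B$ for some $m$. Choose a connected open neighborhood $V$ of $\hog$ in $W$ such that $g^{j}(V)\subset U$ for $0\leq j\leq m$. We claim that $V\subset\Gamma$.

The set $Z=\Gamma\cap(V\setminus\hog)$ is closed in $V\setminus\hog$. It is non-empty: otherwise $\hog$ would be open and closed in $\Gamma$, so $\Gamma=\hog\subset B$, contrary to Lemma \ref{lemma:Birkhoff}. To see that it is open, let $x\in Z$. The $g$-orbit of $x$ lies in the compact set
\[
\{x,g(x),\ldots,g^{m}(x)\}\cup g^{m}(\Gamma)\subset U.
\]
All subsequential limits of this orbit belong to $\hog$, while $x$ does not. Hence $\inf_{n\geq1}|g^{n}(x)-x|>0$. Lemma \ref{lemma:area} gives a disk in $W$, centered at $x$, which is contained in $\Lambda$ and therefore in $\Gamma$. So $Z$ is open. By Proposition \ref{prop:full} we get $Z=V\setminus\hog$, which proves the claim.

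Let $\Omega$ be the component containing $V$ of the interior of $\Gamma$ in $W$. By Lemma \ref{lemma:cones} b) it is a Riemann surface, and it is hyperbolic because it is bounded in $\C^{2}$. The set $g(\Omega)\subset\Gamma$ is open in $W$, is connected and contains $0$. Thus $g$ is a holomorphic self-map of $\Omega$, whose multiplier $\lambda^{-1}$ at $0$ has modulus $1$.

By the Schwarz--Pick Lemma \cite[Theorem 2.11]{M}, a holomorphic map between hyperbolic surfaces either strictly contracts the hyperbolic metric at every point or is a covering. So $g(\Omega)=\Omega$, and \eqref{eq:max} gives $\Omega\subset\hog$. Then $\hog=\Omega$ is a non-empty compact open subset of the plane $W$, which is impossible.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Parts a), b) and c) follow from the properties listed after the definition of $\hog$, from Proposition \ref{prop:full} with $V=\Wloc$, and from Proposition \ref{prop:boundary}.

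Part d) is a general fact about compact invariant sets, and is quoted as such in \cite{FLRT}. We include the routine verification. If the forward orbit of $y$ lies in a compact subset of $B'$, put
\[
E^{ss}_{y}=\{v : \|Df^{n}_{y}v\|=\bigO(\overline{\mu}^{\,n})\}.
\]
This is a complex subspace which contains no non-zero horizontal vector. It contains every real plane which stays in the vertical cones under all forward iterates, and any limit of the planes $(Df^{n}_{y})^{-1}E^{s}_{f^{n}(y)}$ is such a plane. So $E^{ss}_{y}$ is a complex line and is the only such plane. It follows that $E^{ss}\oplus TW$ is a continuous invariant splitting over $\hog$.

By \eqref{eq:inv}, the non-zero vectors $v\in E^{ss}_{y}$ are interior to the vertical cone. They satisfy the strict inequality $\|Df_{y}v\|<\overline{\mu}\|v\|$, because the quadratic form $\|Df_{y}v\|^{2}-\overline{\mu}^{2}\|v\|^{2}$ takes positive values and so has no local maximum. On $TW$ the opposite strict inequality holds.

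For such a splitting, the Strong Stable Manifold Theorem (\cite[Theorem 5.5]{HPS}, \cite[Theorem IV.1]{S}) gives a continuous family of small $C^{1}$ embedded disks $\mathcal{D}_{x}\subset B'$, $x\in\hog$, with the following properties. The disk $\mathcal{D}_{x}$ is centered at $x$ and tangent there to $E^{ss}_{x}$; we have $f(\mathcal{D}_{x})\subset\mathcal{D}_{f(x)}$; and a point $y$ satisfies \eqref{eq:ss} if and only if it belongs to the leaf $\bigcup_{n\geq0}f^{-n}(\mathcal{D}_{f^{n}(x)})$. Thus $W^{ss}_{\rm loc}(x)$ is the part of this leaf which stays in $B$ under forward iteration.

Suppose that the forward orbit of a point $y$ of the leaf stays in $B'$. The images of the tangent plane at $y$ approach $E^{ss}_{f^{n}(x)}$, so eventually they are contracted by a factor smaller than $\overline{\mu}$ at each step. The tangent plane is therefore $E^{ss}_{y}$. Hence $\mathcal{D}_{x}$ and $W^{ss}_{\rm loc}(x)$ are holomorphic and vertical-like.

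Finally, if the leaves of $x,x'\in\hog$ meet, then for large $n$ the point $f^{n}(x')$ lies in $\mathcal{D}_{f^{n}(x)}\cap W$ and is arbitrarily close to $f^{n}(x)$. The disks are uniformly transverse to $W$ at their centers, so $x=x'$. The disks are thus pairwise disjoint, and together with their preimages they laminate the strong stable set of $\hog$.
\hfill$\square$

\medskip
The same argument gives the one-dimensional theorem.

\begin{thm}[P\'erez-Marco \cite{PM}]\label{thm:PM}
Let $B\subset\C$ be a Jordan domain containing $0$, and let $f(z)=\lambda z+\bigO(z^{2})$, $|\lambda|=1$, be univalent near $\overline{B}$. Then $0$ is joined to $\partial B$ by a full continuum $\hog\subset\overline{B}$ with $f(\hog)=\hog$.
\end{thm}

\begin{proof}
Choose a smooth Jordan domain $B'\supset\overline{B}$ such that $f$ is univalent near its closure, and extend $f|_{B'}$ to a diffeomorphism of $W=\C$. Take $\Wloc=B'$. Then $W$ is a complex curve and \eqref{eq:qc} holds with $K=1$, so Lemma \ref{lemma:cones} is not needed. In Proposition \ref{prop:full}, the inclusion $O\subset\overline{B}$ holds because $\C\setminus\overline{B}$ is connected. The rest of the proof of parts b) and c) is unchanged.
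\end{proof}

\begin{thebibliography}{99999}

\bibitem[Bi]{Bi} G. D. Birkhoff, {\it Surface transformations and their dynamical applications}, Acta Math. 43 (1922), 1--119.

\bibitem[Brj]{Brj} A. D. Brjuno, {\it Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288; 26 (1972), 199--239.

\bibitem[D]{D} A. Denjoy, {\it Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. 11 (1932), 333--375.

\bibitem[FLRT]{FLRT} T. Firsova, M. Lyubich, R. Radu, R. Tanase, {\it Hedgehogs for neutral dissipative germs of holomorphic diffeomorphisms of $(\C^{2},0)$}, Ast\'erisque 416 (2020); {\tt arXiv:1611.09342}.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, {\it Invariant manifolds}, Lecture Notes in Mathematics, vol. 583, Springer-Verlag, 1977.

\bibitem[L]{L} M. Lyubich, {\it Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. 149 (1999), 319--420.

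\bibitem[LRT]{LRT} M. Lyubich, R. Radu, R. Tanase, {\it Hedgehogs in higher dimensions and their applications}, Ast\'erisque 416 (2020); {\tt arXiv:1611.09840}.

\bibitem[M]{M} J. Milnor, {\it Dynamics in one complex variable}, 3rd ed., Annals of Mathematics Studies, vol. 160, Princeton University Press, 2006.

\bibitem[NS]{NS} A. Norton, D. Sullivan, {\it Wandering domains and invariant conformal structures for mappings of the 2-torus}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 51--68.

\bibitem[PM]{PM} R. P\'erez-Marco, {\it Fixed points and circle maps}, Acta Math. 179 (1997), 243--294.

\bibitem[Po]{Po} Ch. Pommerenke, {\it Boundary behaviour of conformal maps}, Springer-Verlag, 1992.

\bibitem[S]{S} M. Shub, {\it Global stability of dynamical systems}, Springer-Verlag, 1987.

\bibitem[Y]{Y} J.-C. Yoccoz, {\it Petits diviseurs en dimension 1}, Ast\'erisque 231 (1995).

\end{thebibliography}
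\end{document}
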